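\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Rp{\R_+}
\def\Rpnn{\Rp^{n\times n}}
\def\crit{{\mathcal C}}
\def\digr{{\mathcal D}}
\def\proj{{\mathcal P}}
\def\nacht{{\mathcal N}}
\def\ultim{{\mathcal U}}
\def\diag{\operatorname{diag}}

\begin{document}

\title{A short proof of the CSR expansion in max algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sergeev and Schneider proved that for $t\geq 3n^2$ the max-algebraic
power $A^t$ of any matrix $A\in\Rpnn$ is a sum of at most $n$ terms
$\lambda^tCS^tR$. We give a short self-contained proof, valid for all
positive $t\geq 2n(n-1)$ and for every choice of critical subgraphs.
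It rests on one chain of matrix inequalities, which identifies $CS^tR$
with the product of the critical columns of one power and the critical
rows of another. The ultimate expansion and the $O(n^4\log n)$ bound
for computing the terms follow quickly.
\end{abstract}

\maketitle

\section{Introduction}

{\em Max algebra} is linear algebra over the set $\Rp$ of nonnegative
numbers, with the sum replaced by $a\oplus b:=\max(a,b)$ and the
product left unchanged. For matrices this gives
$(A\oplus B)_{ij}=\max(a_{ij},b_{ij})$ and
$(AB)_{ij}=\max_k a_{ik}b_{kj}$. All matrix products and powers below
have this meaning. Inequalities between matrices are entrywise, and
both operations preserve them. Taking logarithms leads to the
equivalent {\em max-plus} notation, which we use only in the final
example.

By the Cyclicity Theorem \cite{BCOQ,But}, the normalized powers of an
irreducible matrix are eventually periodic, but the time needed to
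reach this regime is not bounded in terms of the dimension $n$.
Nachtigall \cite{Nacht} showed that $O(n^2)$ steps are enough if one
allows a sum of periodic sequences with different growth rates.
Sergeev and Schneider \cite[Theorem 4.2]{SS} found an explicit form of
such a sum: for every $A\in\Rpnn$ and $t\geq 3n^2$,
\[
A^t=\bigoplus_{\mu}\lambda_{\mu}^t\,C_{\mu}S_{\mu}^tR_{\mu}.
\]
Here $S_{\mu}$ is the matrix of a critical subgraph, while $C_{\mu}$
and $R_{\mu}$ consist of columns and rows of a Kleene star. This is
the {\em CSR expansion}.

In the proofs known to us, the main effort goes into turning an entry
of $CS^tR$ into a path of length exactly $t$. In \cite{SS}, the matrix
$S$ is scaled to a Boolean matrix, and the length of a path is
adjusted by cycle deletion, cyclic classes and Wielandt's theorem.
Merlet, Nowak and Sergeev \cite{MNS} first describe $CS^tR$ by paths
whose lengths lie in a given residue class. Building on Hartmann and
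Arguelles \cite{HA}, they then shorten these paths while preserving
the residue and a critical node, and fill them up with critical
cycles. Muanalifah and Sergeev \cite[Appendix B]{MS} give a simplified
version of the first of these steps. Nishida \cite{Nis} uses an
exchange of cycles to obtain a related expansion for $t\geq 2n^2$.

Our aim is to show that no such path has to be constructed. Suppose
that $A$ has maximum cycle geometric mean $1$, and let $J$ be the
diagonal $0$--$1$ matrix marking the chosen critical nodes. The paths
of length $t$ through these nodes contribute
$\bigoplus_{p+q=t}A^pJA^q$ to $A^t$. If $M$ is the Kleene star from
which $C$ and $R$ are taken, then it is almost immediate that
\[
A^pJA^q\ \leq\ CS^{p+q}R\ \leq\ MA^pJA^qM.
\]
For $p,q\geq n(n-1)$ the two factors $M$ can be dropped, because the
critical rows and columns are already periodic. So every summand is at
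most $CS^tR$, and the middle summand equals it. This is the whole
proof. It uses no scaling, no cyclic classes, no theorem on Boolean
matrices and no description of $CS^tR$ by paths. Cycle removal enters
only through the textbook formula
$X^*=I\oplus X\oplus\dots\oplus X^{n-1}$. The resulting threshold
$2n(n-1)$ improves on $3n^2$. We do not recover the sharp threshold
$(n-1)^2+1$, obtained in \cite{MNS} for the schemes considered there.

Several ingredients come from earlier work. The periodicity of
critical rows and columns (Lemma~\ref{l:rows}) is due to Nachtigall
\cite{Nacht}, as is the successive deletion of critical nodes. We
include a full proof of the lemma, along the lines of
\cite[Proposition 4.4]{Ser} and \cite[Section 3]{MNSS}. The left
inequality above is a matrix form of \cite[Theorem 3.3, part 1]{SS}.
A factorization through critical columns and rows appears in
\cite[Proposition 4.5]{Ser} for irreducible matrices in the periodic
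regime. In \cite[Section 6]{SS}, these columns and rows are identified
with $CS^t$ and $S^tR$ as a {\em consequence} of the expansion. Our
contribution is to prove the factorization directly and to observe
that it implies the expansion.

Section~\ref{s:prel} fixes the terminology. The factorization is
proved in Section~\ref{s:csr}, see Theorem~\ref{t:factor}, and the CSR
expansion in Section~\ref{s:nacht}, see Theorem~\ref{t:nacht}. The
remaining sections are not needed for that theorem.
Sections~\ref{s:ult} and~\ref{s:comp} recover the ultimate expansion
and the complexity bound of \cite{SS}, and Section~\ref{s:ex} contains
an example.

\section{Preliminaries}
\label{s:prel}

This section recalls the Kleene star, the critical graph and its
cyclicity.

The digraph $\digr(A)$ of $A=(a_{ij})\in\Rpnn$ has nodes $1,\dots,n$
and an edge $(i,j)$ of weight $a_{ij}$ whenever $a_{ij}>0$. A {\em
path} $P$ may repeat nodes and edges. Its {\em length} $l(P)$ counts
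its edges, and its {\em weight} $w(P)$ is the product of their
weights. Thus $(A^t)_{ij}$ is the largest weight of a path of length
$t$ from $i$ to $j$, or $0$ if there is none. A {\em cycle} is a
closed path of positive length. It is {\em simple} if no nodes
coincide other than the first and the last.

The {\em maximum cycle geometric mean} $\lambda(A)$ is the largest
value of $w(P)^{1/l(P)}$ over simple cycles $P$. If there are no
cycles, then $\lambda(A):=0$ and $A^n=0$. The condition
$\lambda(A)\leq 1$ says that no cycle has weight above $1$, so it
passes to all powers of $A$. Under this condition, deleting a cycle
from a path cannot lower its weight. Hence the {\em Kleene star}
satisfies
\begin{equation}
\label{e:star}
A^*:=\bigoplus_{s\geq 0}A^s=I\oplus A\oplus\dots\oplus A^{n-1}.
\end{equation}

The simple cycles attaining $\lambda(A)$ are {\em critical}, and their
union is the {\em critical graph} $\crit(A)$. A nonempty digraph is
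{\em completely reducible} if it is a disjoint union of strongly
connected components, each containing a cycle. Every node of such a
digraph lies on a simple cycle. The {\em cyclicity} of a component is
the g.c.d.\ of the lengths of its simple cycles, and that of the whole
digraph is the l.c.m.\ of these numbers. When $\lambda(A)>0$, the
graph $\crit(A)$ is completely reducible. We need two standard facts.

\begin{lemma}
\label{l:basic}
Let $\lambda(A)=1$, and let $\crit$ be a completely reducible
subdigraph of $\crit(A)$ with cyclicity $\gamma$.
\begin{itemize}
\item[1.] Every cycle of $\crit$ has weight $1$.
\item[2.] If $k$ is a node of $\crit$ and $\pi$ divides the length of
every cycle of $\crit$ through $k$, then $\pi$ divides $\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
1.: Complete each edge of the cycle $P$ to a critical cycle by a
return path. In reverse order, the return paths form a closed path $Q$
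with $w(P)w(Q)=1$. Neither factor exceeds $1$, so $w(P)=1$.

2.: Take a cycle $W$ of $\crit$ visiting all nodes in the component of
$k$. Any simple cycle $Z$ of this component can be inserted into $W$.
So $\pi$ divides $l(W)$ and $l(W)+l(Z)$, and hence $l(Z)$.
\end{proof}

\section{CSR products}
\label{s:csr}

In this section we factorize a single CSR product. Let $A\in\Rpnn$
have $\lambda(A)=1$, and let $\crit$ be any completely reducible
subdigraph of $\crit(A)$, with node set $N_c$ and cyclicity $\gamma$.
Let $J$ be the diagonal matrix with $J_{kk}=1$ for $k\in N_c$ and
$J_{kk}=0$ otherwise. Let $S$ agree with $A$ on the edges of $\crit$
and vanish elsewhere. Put
\begin{equation}
\label{e:def}
M:=(A^{\gamma})^*,\qquad C:=MJ,\qquad R:=JM,\qquad
\proj^{(t)}:=CS^tR.
\end{equation}
These are the matrices $C$, $S$, $R$ of \cite{SS}. Since $J^2=J$ and
$JS=SJ$, we have
\begin{equation}
\label{e:split}
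\proj^{(p+q)}=MS^pJS^qM\qquad\text{for all }p,q\geq 0.
\end{equation}

\begin{lemma}[cf.\ Nachtigall \cite{Nacht}]
\label{l:rows}
If $t\geq n(n-1)$, then $JA^tM=JA^t$ and $MA^tJ=A^tJ$.
\end{lemma}
\begin{proof}
Fix $k\in N_c$ and let $x_t$ be the $k$th row of $A^t$, so that
$x_{t+1}=x_tA$. If $d$ is the length of a cycle of $\crit$ through
$k$, then $(A^d)_{kk}\geq 1$ by Lemma~\ref{l:basic}, and therefore
\begin{equation}
\label{e:mono}
x_t\leq x_{t+d}\qquad\text{for all }t\geq 0.
\end{equation}
Choose one such length $l\leq n$. By \eqref{e:star} applied to $A^l$,
and by \eqref{e:mono},
\[
x_{nl}\leq x_0\oplus x_l\oplus\dots\oplus x_{(n-1)l}
=x_{(n-1)l}\leq x_{nl}.
\]
Hence the sequence $\{x_t,\ t\geq n(n-1)\}$ has period $l$. Let $\pi$
be its least period. Every $d$ as above is also a period, because
$x_t\leq x_{t+d}\leq x_{t+\pi d}=x_t$. So $\pi$ divides every such
$d$, and by Lemma~\ref{l:basic} it divides $\gamma$. For
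$t\geq n(n-1)$ we obtain
$x_tM=\bigoplus_{s\geq 0}x_{t+s\gamma}=x_t$, which is the first
identity. The second follows by transposing $A$.
\end{proof}

\begin{theorem}[Factorization]
\label{t:factor}
For all $p,q\geq 0$ we have $A^pJA^q\leq\proj^{(p+q)}$. Equality holds
if $p,q\geq n(n-1)$.
\end{theorem}
\begin{proof}
The number $L:=n!$ is a multiple of $\gamma$ and of the length of
every simple cycle. Hence $J\leq S^L$ by Lemma~\ref{l:basic}. As
$S\leq A$, we also have $A^pS^{Lp}\leq A^{Lp}S^p\leq MS^p$, and
likewise $S^{Lq}A^q\leq S^qM$. Therefore
\[
A^pJA^q\ \leq\ A^pS^{Lp}JS^{Lq}A^q\ \leq\ MS^pJS^qM\ \leq\ MA^pJA^qM.
\]
The third matrix is $\proj^{(p+q)}$ by \eqref{e:split}. If
$p,q\geq n(n-1)$, then the last matrix equals the first by
Lemma~\ref{l:rows}.
\end{proof}

For completeness we also verify the two properties from
\cite[Propositions 3.1 and 3.2]{SS} that describe the shape of a CSR
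product. They are not used in Section~\ref{s:nacht}.

\begin{proposition}
\label{p:shape}
The matrix $S$ is diagonally similar to a $0$--$1$ matrix, and
$\proj^{(t+\gamma)}=\proj^{(t)}$ for all $t\geq 0$.
\end{proposition}
\begin{proof}
Choose a root in each component of $\crit$. For $i\in N_c$ let $z_i$
be the weight of a path in $\crit$ from $i$ to its root, and put
$z_i=1$ for $i\notin N_c$. Closing such paths by a fixed return path
and using Lemma~\ref{l:basic}, we see that $z_i$ does not depend on
the path. So $z_i=s_{ij}z_j$ on the edges of $\crit$, and
$\diag(z)^{-1}S\diag(z)$ is a $0$--$1$ matrix.

Next, $S^{\gamma}R\leq JA^{\gamma}M\leq R$. With $L$ as above, this
gives $R\leq S^LR\leq S^{\gamma}R\leq R$. Thus $S^{\gamma}R=R$.
\end{proof}

\section{Nachtigall expansions}
\label{s:nacht}

We now deduce the main theorem. Let $A\in\Rpnn$ be arbitrary and put
$A_1:=A$. As long as $\lambda_{\mu}:=\lambda(A_{\mu})$ is positive,
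choose any completely reducible subdigraph $\crit_{\mu}$ of
$\crit(A_{\mu})$. Obtain $A_{\mu+1}\in\Rpnn$ from $A_{\mu}$ by setting
to zero the rows and columns indexed by the nodes of $\crit_{\mu}$.
After $m\leq n$ steps we reach $\lambda(A_{m+1})=0$.

Let $J_{\mu}$, $C_{\mu}$, $S_{\mu}$ and $R_{\mu}$ be the matrices of
Section~\ref{s:csr} for $A_{\mu}/\lambda_{\mu}$ and $\crit_{\mu}$, and
write $\nacht_{\mu}^{(t)}:=C_{\mu}S_{\mu}^tR_{\mu}$. The following is
\cite[Theorem 4.2]{SS}, with $2n(n-1)$ in place of $3n^2$.

\begin{theorem}[Nachtigall expansion]
\label{t:nacht}
Let $A\in\Rpnn$. For every positive integer $t\geq 2n(n-1)$ and every
$\mu$,
\begin{equation}
\label{e:nacht}
A_{\mu}^t=\bigoplus_{\nu=\mu}^m\lambda_{\nu}^t\nacht_{\nu}^{(t)}.
\end{equation}
The case $\mu=1$ reads
$A^t=\bigoplus_{\nu=1}^m\lambda_{\nu}^tC_{\nu}S_{\nu}^tR_{\nu}$.
\end{theorem}
\begin{proof}
A path of length $t$ in $\digr(A_{\mu})$ either is at a node of
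$\crit_{\mu}$ after some number $p$ of steps, or lies in
$\digr(A_{\mu+1})$. Hence
\[
A_{\mu}^t=\Bigl(\bigoplus_{p=0}^tA_{\mu}^pJ_{\mu}A_{\mu}^{t-p}\Bigr)
\oplus A_{\mu+1}^t.
\]
By Theorem~\ref{t:factor}, each summand in the brackets is at most
$\lambda_{\mu}^t\nacht_{\mu}^{(t)}$, with equality for
$p=\lfloor t/2\rfloor$. So
\begin{equation}
\label{e:step}
A_{\mu}^t=\lambda_{\mu}^t\nacht_{\mu}^{(t)}\oplus A_{\mu+1}^t.
\end{equation}
Iterate this identity, and note that $A_{m+1}^t=0$ because $t\geq n$.
\end{proof}

\section{Ultimate expansion}
\label{s:ult}

The second expansion of \cite{SS} removes whole components of
$\digr(A)$ at each step. Put $A_1^{\circ}:=A$. As long as
$\lambda_{\mu}^{\circ}:=\lambda(A_{\mu}^{\circ})$ is positive, let
$\ultim_{\mu}^{(t)}$ be the CSR product for
$A_{\mu}^{\circ}/\lambda_{\mu}^{\circ}$ and its full critical graph.
Obtain $A_{\mu+1}^{\circ}$ by setting to zero the rows and columns of
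all strongly connected components of $\digr(A_{\mu}^{\circ})$ that
meet this critical graph. Let $m^{\circ}$ be the number of steps. Up
to the numbering of the terms, the next statement is
\cite[Theorem 5.6]{SS}.

\begin{theorem}[Ultimate expansion]
\label{t:ult}
Let $A\in\Rpnn$. For every $\mu$ and all sufficiently large $t$,
\[
(A_{\mu}^{\circ})^t=\bigoplus_{\nu=\mu}^{m^{\circ}}
(\lambda_{\nu}^{\circ})^t\,\ultim_{\nu}^{(t)}.
\]
\end{theorem}
\begin{proof}
By normalization and iteration, it is enough to show that
$A^t=\proj^{(t)}\oplus(A_2^{\circ})^t$ for large $t$ when
$\lambda(A)=1$ and $\crit=\crit(A)$. By \eqref{e:step} we have
$A^t=\proj^{(t)}\oplus A_2^t$, which gives the inequality $\geq$.

For the converse, note that $\lambda(A_2)<\rho<1$ for some $\rho$.
Applying \eqref{e:star} to $A_2/\rho$ shows that $A_2^t\to 0$. By
Proposition~\ref{p:shape}, $\proj^{(t)}$ takes finitely many values.
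So for large $t$ we have $(A^t)_{ij}=\proj_{ij}^{(t)}$ whenever
$\proj_{ij}^{(t)}>0$.

Now let $\proj_{ij}^{(t)}=0$, and suppose that a path of length $t$
from $i$ to $j$ visits a component containing a critical node. Insert
into it $\gamma$ copies of a cycle through that node. Then
$(A^pJA^q)_{ij}>0$ for some $p,q$ with $p+q\equiv t\pmod{\gamma}$.
Theorem~\ref{t:factor} gives
$\proj_{ij}^{(t)}=\proj_{ij}^{(p+q)}>0$, a contradiction. Hence all
paths of length $t$ from $i$ to $j$ lie in $\digr(A_2^{\circ})$.
\end{proof}

\section{Computational complexity}
\label{s:comp}

The factorization also yields the bound of \cite[Theorem 6.1]{SS}. As
there, we assume that selecting $\crit_{\mu}$ within $\crit(A_{\mu})$
costs $O(n^3)$ operations. Taking a remainder of $t$ counts as one
operation. For a faster algorithm based on a different scheme, see
\cite{Nis}.

\begin{corollary}
For a given $t$, all matrices $\nacht_{\mu}^{(t)}$ and
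$\ultim_{\mu}^{(t)}$ can be computed in $O(n^4\log n)$ operations.
\end{corollary}
\begin{proof}
Each expansion has at most $n$ terms. For each term, the maximum cycle
mean and the critical graph are found in $O(n^3)$ operations by the
algorithms of Karp and Floyd--Warshall \cite{But}. Normalize, use the
notation of Section~\ref{s:csr}, and put $h:=n(n-1)$. By
Theorem~\ref{t:factor} and Proposition~\ref{p:shape},
$\proj^{(t)}=A^hJA^q$ for any $q\geq h$ with $h+q\equiv t\pmod{n!}$.

Repeated squaring gives $A^h$ in $O(n^3\log n)$ operations. For
$k\in N_c$, find the length $l_k$ of a shortest cycle of $\crit$
through $k$, and let $r_k<n$ be the remainder of $t-2h$ modulo $l_k$.
By the proof of Lemma~\ref{l:rows}, the $k$th row of $A^q$ is that of
$A^{h+r_k}$. It is obtained from the $k$th row of $A^h$ by $r_k$
multiplications by $A$, that is, in $O(n^3)$ operations. The node sets
of different terms are disjoint, so each expansion needs at most $n$
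such rows. One more matrix product gives each term.
\end{proof}

\section{Example}
\label{s:ex}

We switch to max-plus notation, with zero $-\infty$ and unity $0$. Let
\[
A=\begin{pmatrix}
-\infty & 0 & -\infty\\
0 & -\infty & -10\\
-10 & -\infty & -1
\end{pmatrix}.
\]
Here $\lambda_1=0$, and $\crit_1$ is the cycle on the nodes $1,2$,
with cyclicity $2$. Next, $\lambda_2=-1$ and $\crit_2$ is the loop at
node $3$. We have $n(n-1)=6$ and
\[
A^6=\begin{pmatrix}
0 & -20 & -10\\
-20 & 0 & -11\\
-11 & -10 & -6
\end{pmatrix},\qquad
\nacht_1^{(12)}=A^6J_1A^6=\begin{pmatrix}
0 & -20 & -10\\
-20 & 0 & -11\\
-11 & -10 & -21
\end{pmatrix}.
\]
The second matrix is the product of the first two columns of $A^6$
and its first two rows. The extreme summand $J_1A^{12}$ differs from
it, having third row $-\infty$, so equality in Theorem~\ref{t:factor}
can fail when one exponent is small.

The second term of the expansion has a single finite entry, $-t$, in
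position $(3,3)$. Thus $A^{12}$ is $\nacht_1^{(12)}$ with $-21$
replaced by $-12$. For odd $t$, the $(3,3)$ entry of $\nacht_1^{(t)}$
is $-20$. The second term is therefore redundant from $t=21$ on, and
the ultimate expansion $A^t=\ultim_1^{(t)}=\nacht_1^{(t)}$ holds from
that point.

\end{document}
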